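\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\De}{\Delta_\eps}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\def\A{\mathbb A}
\def\D{\mathbb D}
\def\E{\mathbb E}
\def\G{\mathbb G}
\def\M{\mathbb M}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\W{\mathbb W}
\def\X{\mathbb X}
\def\Y{\mathbb Y}
\def\Z{\mathbb Z}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newtheorem{Remark}[Theorem]{Remark}

\title{An elementary proof of the $C^{0,1}$ chain rule for infinite
dimensional weak Dirichlet processes, with an application to optimal control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
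Fabbri and Russo proved that a $C^{0,1}$ function of a Hilbert space valued
\emph{$\nu$-weak Dirichlet process} is a real weak Dirichlet process, and they
identified its martingale part. We give a short proof based on It\^o's
isometry, Doob's inequality and approximation by step functions. It does not
need their assumption of finite $\chi$-quadratic variation. For \emph{mild
solutions} of stochastic evolution equations, the same argument applies to
every $C^{0,1}$ function, whether or not its gradient lies in the domain of the
adjoint generator.

As an application we obtain their verification theorem, without that domain
condition and without their assumptions on the decomposition of the drift.
\end{abstract}

\medskip

{\bf 2020 AMS MATH CLASSIFICATION:} 60H05, 60H15, 60H30, 93E20.

\section{Introduction}

When a function $f$ is only continuous in time and $C^1$ in space, It\^o's
formula no longer describes $f(t,\X(t))$, but one can still ask for the
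martingale part of this process. The answer is often enough to prove a
verification theorem in stochastic control. In a Hilbert space $H$ it was given
by Fabbri and Russo \cite{FR}, whose work was later published in two parts
\cite{FRa,FRb}. The purpose of this paper is to prove their result by
elementary means. We first recall the background and then explain the method.

\subsection*{State of the art}

\paragraph*{Stochastic calculus.}
Weak Dirichlet processes \cite{ER,GR} belong to the calculus via
regularization, for which see \cite{RV}. They are sums of a local martingale
and of a process having zero covariation with all continuous local martingales.
In finite dimension, Gozzi and Russo showed that a $C^{0,1}$ function of such a
process with finite quadratic variation is again weak Dirichlet
\cite[Proposition 3.10]{GR}. For related results with jumps, path dependence or
irregular time dependence, see \cite{BR,BLT,CR}.

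The main theorem of \cite{FR}, stated there in Section 4.3 and published as
Theorem 3.19 of \cite{FRa}, extends this to $\nu$-weak Dirichlet processes
$\X=\M+\A$ with values in $H$. Its proof computes the covariation of
$f(\cdot,\X)$ with a local martingale $N$ and compares it with that of
$\int\ip{\partial_xf}{\mathrm d\M}$. This requires a convergence theorem for
integrals against covariations with values in a dual Banach space
\cite[Proposition 3.7]{DGR}, the identification of those covariations with the
classical tensor brackets, and the formula for the bracket of a stochastic
integral in $H$. The time increments of $f$ are handled by the stochastic
Fubini theorem.

\paragraph*{Stochastic evolution equations in Hilbert spaces.}
The theorem is applied in \cite{FR} to mild solutions of equations with an
unbounded generator $A$, provided that $\partial_xf$ is continuous with values
in $D(A^*)$. For Markovian equations with differentiable coefficients, Fuhrman
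and Tessitore \cite{FT} had computed covariations with the driving Wiener
process by Malliavin calculus.

\paragraph*{Optimal control.}
Following \cite{GRb}, the chain rule is used in \cite{FR,FRb} to prove a
verification theorem for strong solutions of the Hamilton-Jacobi-Bellman (HJB)
equation. The drift has to be the sum of a part that Girsanov's theorem removes
and of a part along which the gradients of the approximating solutions
converge. For additively controlled Ornstein-Uhlenbeck processes, Federico and
Gozzi \cite{FG} avoid approximating solutions by means of a generalized Dynkin
formula.

\subsection*{The contributions of the work}

Our proof of the chain rule, Theorem \ref{th:main}, subtracts the stochastic
integral \emph{before} passing to the limit. The increment of the remainder
over $[r,r+\eps]$ is then a sum of three terms. The first is small and known at
time $r$, the second is the error made by freezing the integrand of an It\^o
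integral, and the third is linear in the increment of $\A$. Each has zero
covariation with $N$ on its own. Since no nonzero limit has to be identified,
none of the four tools listed above is needed, and tensor products play no
role.

The separation of time and space increments comes from \cite{GR,FR}. The third
term is treated by a density argument of Banach-Steinhaus type, a kind of
argument that is frequent in \cite{DGR,FR}. Here it reduces to one inequality,
because its limit is zero.

The method gives two further results.
\begin{itemize}
\item[(1)] For mild solutions we expand $f$ around $e^{\eps A}\X(r)$ instead of
$\X(r)$. This removes the condition on $D(A^*)$ (Theorem \ref{th:mild}).
Following the semigroup in this way is in the spirit of the mild It\^o formula
of \cite{DJR}.
\item[(2)] In the control problem we replace Girsanov's theorem by the
classical Lie-Trotter splitting, which turns the drift into small jumps. The
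jumps involve only the gradient of the solution of the HJB equation, so both
assumptions on the decomposition of the drift disappear
(Theorems \ref{th:dec} and \ref{th:ver}).
\end{itemize}

Section \ref{sec:prel} contains the definitions. The chain rule is proved in
Section \ref{sec:main}, which is independent of what follows it.
Sections \ref{sec:mild} and \ref{sec:control} deal with mild solutions and with
optimal control.

\section{Preliminaries and notations}\label{sec:prel}

\subsection{Basic conventions}

Let $0\le s<T$, and let $H$ be a real separable Hilbert space, identified with
its dual. We write $f\in C^{0,1}([s,T]\times H)$ if $f$ and its Fr\'echet
derivative $\partial_xf$ are continuous. Functions and processes are extended
to times $t>T$ by their value at $T$. We set
\[
\De Y(r):=Y(r+\eps)-Y(r),\qquad \|Y\|_\infty:=\sup_{s\le r\le T}|Y(r)|,
\]
and limits in $\eps$ are taken as $\eps\to0^+$. We often use the following form
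of uniform continuity: if $\Phi$ is a continuous map from a metric space to a
normed space and $\mathcal K$ is compact, then
\begin{equation}\label{eq:uc}
\sup\{|\Phi(p)-\Phi(p')|: p\in\mathcal K,\ d(p,p')\le\eta\}\to0
\quad\text{as }\eta\to0 .
\end{equation}

\subsection{Probability and stochastic processes}

We work on a complete probability space with a filtration
$(\mathscr F_t)_{t\ge s}$ satisfying the usual conditions. All local
martingales are continuous, and ucp means uniformly in probability. A family
$K_\eps\ge0$ is \emph{bounded in probability} if
$\lim_{R\to\infty}\limsup_{\eps\to0}\P(K_\eps>R)=0$.

For a local martingale $\M$ with values in $H$ or $\R$, let $[\M]$ be the
continuous increasing process, null at $s$, such that $|\M-\M(s)|^2-[\M]$ is a
local martingale. We use the basic $L^2$ theory of the It\^o integral
\cite{Met}: if $[\M](T)$ is bounded and $\Z$ is bounded and predictable on
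$(r,r+\eps]$, then
\begin{equation}\label{eq:iso}
\begin{aligned}
\E\big(|\De\M(r)|^2\,\big|\,\mathscr F_r\big)
 &=\E\big(\De[\M](r)\,\big|\,\mathscr F_r\big),\\
\E\Big|\int_r^{r+\eps}\ip{\Z}{\mathrm d\M}\Big|^2
 &\le\E\int_r^{r+\eps}|\Z|^2\ud[\M].
\end{aligned}
\end{equation}

\begin{Definition}
The \emph{covariation} $[B,N](t)$ of two continuous real processes is the limit
in probability of $\frac1\eps\int_s^t\De B\,\De N\ud r$, when it exists. A real
\emph{weak Dirichlet process} is a sum $R+B$, where $R$ is a local martingale,
$B(s)=0$ and $[B,N]=0$ for every real local martingale $N$.
\end{Definition}

Let $\nu_0$ be a Banach space continuously embedded in $H$, not necessarily
separable or dense. For $x\in H$ we put
$|x|_*:=\sup\{\ip hx:|h|_{\nu_0}\le1\}$.

\begin{Definition}\label{def:nu}
A continuous adapted $H$-valued process $\X$ is a \emph{$\nu$-weak Dirichlet
process} if $\X=\M+\A$, where $\M$ is a local martingale, $\A(s)=0$, and the
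following holds for every real local martingale $N$.
\begin{description}
\item[H1] Every sequence $\eps_n\searrow0$ has a subsequence along which
\[
K_\eps:=\frac1\eps\int_s^T|\De\A(r)|_*\,|\De N(r)|\ud r
\]
is a.s.\ bounded.
\item[H2] For each $h\in\nu_0$,
$\frac1\eps\int_s^\cdot\ip h{\De\A(r)}\,\De N(r)\ud r\to0$ ucp.
\end{description}
\end{Definition}

\begin{Remark}\label{rm:tight}
\begin{enumerate}
\item This is the definition of \cite{FR} for $\nu=\nu_0\hat\otimes_\pi\R$.
Indeed $\nu$ is isometric to $\nu_0$ and $x\otimes c$ has norm $|x|_*|c|$ in
$\nu^*$, so {\bf H1} and {\bf H2} spell out the condition $[\A,N]_\nu=0$.
\item By {\bf H1}, $K_\eps$ is bounded in probability. Otherwise there would be
$c>0$ and $\eps_n\searrow0$ with $\P(K_{\eps_n}>n)\ge c$ for all $n$, and no
subsequence could be a.s.\ bounded.
\end{enumerate}
\end{Remark}

\section{$C^{0,1}$ functions of $\nu$-weak Dirichlet processes}\label{sec:main}

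\subsection{Negligible families}

Given a real local martingale $N$ and a real measurable process $\xi$ with
bounded paths, set
\[
q_\eps(\xi):=\sup_{s\le t\le T}
\Big|\frac1\eps\int_s^t\xi(r)\,\De N(r)\ud r\Big| .
\]
We call a family $(\xi^\eps)$ \emph{negligible} if $q_\eps(\xi^\eps)\to0$ in
probability for every $N$. Since $q_\eps$ is subadditive, sums of negligible
families are negligible. If $(\De B)$ is negligible, then $[B,N]=0$ for every
$N$.

\begin{Lemma}\label{lm:neg}
The following families of continuous real processes are negligible.
\begin{itemize}
\item[(a)] $P^\eps$, if $P^\eps$ is adapted and $\|P^\eps\|_\infty\to0$ a.s.
\item[(b)] $\xi^\eps$, if $\frac1\eps\int_s^T|\xi^\eps|^2\ud r\to0$ in
probability.
\item[(c)] $\ip{\G^\eps}{\De\M}-\De I$, if $\M$ is an $H$-valued local
martingale, $\Z$ is continuous and adapted,
$I=\int_s^\cdot\ip{\Z}{\mathrm d\M}$, and $\|\G^\eps-\Z\|_\infty\to0$ a.s.
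Here $\G^\eps$ is continuous but need not be adapted.
\end{itemize}
\end{Lemma}

\begin{proof}
By stopping, we may assume that $[\M](T)$ and $[N](T)$ are bounded. For any
nondecreasing function $\kappa$ we have
\begin{equation}\label{eq:mon}
\frac1\eps\int_s^T\De\kappa\ud r
=\kappa(T)-\frac1\eps\int_s^{s+\eps}\kappa\ud r\le\kappa(T)-\kappa(s).
\end{equation}
Together with \eqref{eq:iso}, this shows that
\begin{equation}\label{eq:L1}
\frac1\eps\int_s^T|\De\M|^2\ud r\quad\text{and}\quad
\frac1\eps\int_s^T|\De N|^2\ud r\quad\text{are bounded in }L^1(\Omega).
\end{equation}

(a) Since $\P(\|P^\eps\|_\infty>1)\to0$, we may truncate and assume
$|P^\eps|\le1$. Let $\zeta:=P^\eps\De N$, which vanishes after $T$. Then
\[
\frac1\eps\int_s^t\zeta\ud r
=\frac1\eps\int_0^\eps\sum_{k\ge0:\ s+\theta+k\eps\le t}
\zeta(s+\theta+k\eps)\ud\theta ,
\]
and for fixed $\theta$ the summands are martingale differences. The
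inequalities of Jensen and Doob, followed by \eqref{eq:iso} and \eqref{eq:mon},
give
\[
\E\,q_\eps(P^\eps)^2\le\frac4\eps\,\E\int_s^T\zeta^2\ud r
\le4\,\E\big(\|P^\eps\|_\infty^2\,[N](T)\big)\to0 .
\]

(b) Use the Cauchy-Schwarz inequality and \eqref{eq:L1}.

(c) The family equals $\ip{\G^\eps-\Z}{\De\M}+\rho^\eps$, where
$\rho^\eps:=\ip{\Z}{\De\M}-\De I$. The first term satisfies the condition in
(b), by \eqref{eq:L1}. For $\rho^\eps$ we may assume that $\Z$ is bounded, since
projecting $\Z$ onto a large ball changes $\Z$ and $I$ only on an event of small
probability. Then
$\rho^\eps(r)=\int_r^{r+\eps}\ip{\Z(r)-\Z(u)}{\mathrm d\M(u)}$, so that
\eqref{eq:iso} and \eqref{eq:mon} give
\[
\E\,\frac1\eps\int_s^T|\rho^\eps|^2\ud r
\le\E\Big(\sup_{|u-r|\le\eps}|\Z(u)-\Z(r)|^2\;[\M](T)\Big)\to0 .
\]
Hence (b) applies to $\rho^\eps$ as well.
\end{proof}

\subsection{The chain rule}

\begin{Theorem}\label{th:main}
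Let $\X=\M+\A$ be a $\nu$-weak Dirichlet process. Let
$f\in C^{0,1}([s,T]\times H)$ be such that $\partial_xf$ is continuous from
$[s,T]\times H$ to $\nu_0$. Then $f(\cdot,\X)$ is a real weak Dirichlet
process, whose local martingale part is
\[
f(s,\X(s))+\int_s^\cdot\ip{\partial_xf(r,\X(r))}{\mathrm d\M(r)} .
\]
\end{Theorem}

\begin{proof}
Put $\Z:=\partial_xf(\cdot,\X)$, $I:=\int_s^\cdot\ip{\Z}{\mathrm d\M}$ and
$B:=f(\cdot,\X)-f(s,\X(s))-I$. We show that $(\De B)$ is negligible. For
$z\colon[s,T]\to\nu_0$ we write $\|z\|:=\sup_r|z(r)|_{\nu_0}$.

\emph{Step 1.} Define
\[
P^\eps(r):=f(r+\eps,\X(r))-f(r,\X(r)),\qquad
\G^\eps(r):=\int_0^1\partial_xf\big(r+\eps,\X(r)+\theta\De\X(r)\big)\ud\theta .
\]
The process $P^\eps$ is adapted. By \eqref{eq:uc}, $\|P^\eps\|_\infty\to0$ and
$\|\G^\eps-\Z\|\to0$ a.s. The fundamental theorem of calculus gives
\begin{equation}\label{eq:key}
\De B=P^\eps+\big(\ip{\G^\eps}{\De\M}-\De I\big)+\ip{\G^\eps}{\De\A}.
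\end{equation}
The first two terms are negligible by Lemma \ref{lm:neg} (a) and (c).

\emph{Step 2.} The range of $\partial_xf$ is separable in $\nu_0$, being a
continuous image of a separable space. Let $z_1,z_2,\dots$ be the step
functions on dyadic partitions of $[s,T]$ with values in a fixed countable
dense subset of this range. Since $\Z$ has continuous paths,
$d_m:=\min_{j\le m}\|\Z-z_j\|\to0$ a.s. Fix $N$. From
$q_\eps(\ip z{\De\A})\le K_\eps\|z\|$ we get, for every $m$,
\[
q_\eps\big(\ip{\G^\eps}{\De\A}\big)\le
\max_{j\le m}q_\eps\big(\ip{z_j}{\De\A}\big)
+K_\eps\big(\|\G^\eps-\Z\|+d_m\big).
\]
By {\bf H2}, applied on each step of each $z_j$, the maximum tends to zero in
probability. Moreover $K_\eps$ is bounded in probability. Letting $\eps\to0$
and then $m\to\infty$, we see that the last term of \eqref{eq:key} is
negligible too.
\end{proof}

\begin{Remark}
The statement in \cite{FR} also assumes that $\X$ has a finite
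$\chi$-quadratic variation, for $\chi=\nu_0\hat\otimes_\pi\nu_0$. It is
observed there that the existence of the $\nu$-covariations of $\X$ with real
local martingales would be enough. The proof above uses neither assumption, and
it yields $[B,N]=0$ in the ucp sense.
\end{Remark}

\section{The case of stochastic evolution equations}\label{sec:mild}

Let $A$ generate a $C_0$-semigroup $e^{tA}$ on $H$, and let $\W_Q$ be a
(possibly cylindrical) $Q$-Wiener process on a separable Hilbert space $U$. We
set $U_0:=Q^{1/2}(U)$ and denote by $\|\cdot\|_2$ the Hilbert-Schmidt norm of
$\mathcal L_2(U_0,H)$. Let $b$ and $\sigma$ be predictable processes with
$\E\int_s^T(|b|^2+\|\sigma\|_2^2)\ud r<\infty$, and let $\X$ be a continuous
process such that
\begin{equation}\label{eq:mild}
\X(t)=e^{(t-s)A}x+\int_s^te^{(t-r)A}b(r)\ud r
+\int_s^te^{(t-r)A}\sigma(r)\ud\W_Q(r).
\end{equation}

\begin{Theorem}\label{th:mild}
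For every $f\in C^{0,1}([s,T]\times H)$, the process $f(\cdot,\X)$ is weak
Dirichlet, with local martingale part
$f(s,x)+\int_s^\cdot\ip{\partial_xf(r,\X(r))}{\sigma(r)\ud\W_Q(r)}$.
\end{Theorem}

\begin{proof}
Let $\M:=\int_s^\cdot\sigma\ud\W_Q$, and define $\Z$, $I$ and $B$ as in the
previous proof. With $\X^\eps:=e^{\eps A}\X$ we now set
\begin{align*}
P^\eps(r)&:=f(r+\eps,\X^\eps(r))-f(r,\X(r)),\\
\G^\eps(r)&:=\int_0^1\partial_xf\big(r+\eps,
(1-\theta)\X^\eps(r)+\theta\X(r+\eps)\big)\ud\theta,\\
\alpha^\eps(r)&:=\X(r+\eps)-\X^\eps(r)-\De\M(r).
\end{align*}
Then $P^\eps$ is adapted, and \eqref{eq:key} holds with $\alpha^\eps$ in place
of $\De\A$. As $\X^\eps\to\X$ uniformly, $P^\eps$, $\G^\eps-\Z$ and
$\alpha^\eps$ tend to zero uniformly, a.s. By Lemma \ref{lm:neg} it is
therefore enough to show that $\frac1\eps\int_s^T|\alpha^\eps|^2\ud r\to0$ in
probability.

The interval $[T-\eps,T]$ contributes at most $\|\alpha^\eps\|_\infty^2$. For
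$r\le T-\eps$, \eqref{eq:mild} gives
\[
\alpha^\eps(r)=\int_r^{r+\eps}e^{(r+\eps-u)A}b(u)\ud u
+\int_r^{r+\eps}\big(e^{(r+\eps-u)A}-\mathrm{Id}\big)\sigma(u)\ud\W_Q(u).
\]
By the Cauchy-Schwarz inequality and It\^o's isometry,
\[
\E\,\frac1\eps\int_s^{T-\eps}|\alpha^\eps|^2\ud r\le
C\,\E\int_s^T\Big(\eps|b(u)|^2+\sup_{0\le\theta\le\eps}
\big\|(e^{\theta A}-\mathrm{Id})\sigma(u)\big\|_2^2\Big)\ud u .
\]
This tends to zero by strong continuity of the semigroup and dominated
convergence.
\end{proof}

\section{The optimal control problem}\label{sec:control}

\subsection{The setting of the problem}

Let $\Lambda$ be a Polish space. A control is a predictable $\Lambda$-valued
process $a(\cdot)$.

\begin{Hypothesis}\label{hp:coef}
The maps $b\colon[0,T]\times H\times\Lambda\to H$ and
$\sigma\colon[0,T]\times H\to\mathcal L_2(U_0,H)$ are continuous. They are
Lipschitz and of linear growth in $x$, uniformly in the other variables.
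\end{Hypothesis}

The state $\X$ is the mild solution of
\begin{equation}\label{eq:state}
\mathrm d\X=\big(A\X+b(t,\X,a(t))\big)\ud t+\sigma(t,\X)\ud\W_Q,
\qquad\X(s)=x .
\end{equation}
Given a measurable running cost $l$ and a continuous terminal cost $g$, we put
\[
J(s,x;a(\cdot)):=\E\Big[\int_s^Tl(r,\X(r),a(r))\ud r+g(\X(T))\Big],\qquad
V(s,x):=\inf_{a(\cdot)\in\mathcal U_s}J(s,x;a(\cdot)).
\]
Here $\mathcal U_s$ is any class of controls for which $J$ makes sense, for
instance the class defined by quasi-integrability in \cite{FR}.

We rely on the following standard facts.
\begin{itemize}
\item[(F1)] Equation \eqref{eq:state} has a unique continuous mild solution,
and $\|\X\|_\infty$ has moments of all orders. The same holds for a random
initial datum with moments of all orders \cite[Theorem 7.4]{DZ}. A mild
solution satisfies the equation tested against any element of $D(A^*)$
\cite[Theorem 12]{On}.
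\item[(F2)] There is a constant $C$ such that, for $[t_0,t_1]\subset[s,T]$ and
$\Phi$ predictable \cite[Proposition 7.3]{DZ},
\[
\E\sup_{t_0\le t\le t_1}\Big|\int_{t_0}^te^{(t-r)A}\Phi\ud\W_Q\Big|^4
\le C\,\E\int_{t_0}^{t_1}\|\Phi\|_2^4\ud r .
\]
\item[(F3)] The classical It\^o formula holds for $H$-valued It\^o processes
and functions of class $C^{1,2}$, that is, with $\varphi$, $\partial_t\varphi$,
$\partial_x\varphi$ and $\partial^2_{xx}\varphi$ continuous
\cite[Theorem 2.4]{BNVW}.
\item[(F4)] A ucp limit of real local martingales null at the initial time is a
local martingale \cite[Proposition 4.4]{GR}. For a real local martingale,
$[N,N]=[N]$ \cite{RV}.
\end{itemize}

\subsection{The HJB equation and its strong solutions}

The current value Hamiltonian and the Hamiltonian are
\[
F_{CV}(t,x,p;a):=\ip p{b(t,x,a)}+l(t,x,a),\qquad
F(t,x,p):=\inf_{a\in\Lambda}F_{CV}(t,x,p;a).
\]
Let $D(\mathscr L_0)$ be the set of $\varphi\in C^{1,2}([0,T]\times H)$ with
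$\partial_x\varphi\in C([0,T]\times H;D(A^*))$, and let
\[
\mathscr L_0\varphi:=\partial_t\varphi+\ip{A^*\partial_x\varphi}x
+\tfrac12\mathrm{Tr}\big[(\sigma Q^{1/2})(\sigma Q^{1/2})^*
\partial^2_{xx}\varphi\big].
\]

\begin{Definition}\label{def:strong}
Let $h\in C([0,T]\times H)$. A function $v\in C^{0,1}([0,T]\times H)$ is a
\emph{strong solution} of $\mathscr L_0v=h$ if there are
$v_n\in D(\mathscr L_0)$ such that $v_n\to v$ and $\mathscr L_0v_n\to h$
uniformly on compact sets. It is a \emph{strong solution of the HJB equation}
if this holds with $h=-F(\cdot,\cdot,\partial_xv)$, and $v(T,\cdot)=g$.
\end{Definition}

The strong solutions of \cite{FR} are those for which, in addition,
$\partial_xv$ is uniformly continuous on balls as a $D(A^*)$-valued map.

\subsection{Decomposition for strong solutions}

Throughout this subsection, Hypothesis \ref{hp:coef} holds and $v$ is a strong
solution of $\mathscr L_0v=h$. We begin with the equation without the drift
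$b$, where the usual resolvent regularization suffices.

\begin{Lemma}\label{lm:free}
Let $\Y$ be a continuous mild solution on $[t_0,t_1]$ of
\begin{equation}\label{eq:free}
\mathrm d\Y=A\Y\ud t+\sigma(t,\Y)\ud\W_Q,
\end{equation}
where $\Y(t_0)$ has moments of all orders. Then
\begin{equation}\label{eq:freemart}
v(t,\Y(t))-v(t_0,\Y(t_0))-\int_{t_0}^th(r,\Y(r))\ud r,\qquad t\in[t_0,t_1],
\end{equation}
is a local martingale.
\end{Lemma}

\begin{proof}
By (F4) and Definition \ref{def:strong}, we may assume that
$v\in D(\mathscr L_0)$ and $h=\mathscr L_0v$. For large $\lambda$ let
$R_\lambda:=\lambda(\lambda-A)^{-1}$ and $\Y_\lambda:=R_\lambda\Y$. Testing
\eqref{eq:free} against $R_\lambda^*y$, $y\in H$, shows that $\Y_\lambda$ is an
It\^o process with drift $A\Y_\lambda$ and diffusion coefficient
$\sigma_\lambda:=R_\lambda\sigma(\cdot,\Y)$. By (F3),
\[
v(t,\Y_\lambda(t))-v(t_0,\Y_\lambda(t_0))-\int_{t_0}^t\Big(\partial_tv
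+\ip{A^*\partial_xv}{\Y_\lambda}
+\tfrac12\mathrm{Tr}\big[(\sigma_\lambda Q^{1/2})(\sigma_\lambda Q^{1/2})^*
\partial^2_{xx}v\big]\Big)\ud r
\]
is a local martingale, the derivatives being taken at $(r,\Y_\lambda(r))$. As
$\lambda\to\infty$, $R_\lambda\to\mathrm{Id}$ uniformly on compact subsets of
$H$ and of $\mathcal L_2(U_0,H)$. Thus $\Y_\lambda\to\Y$ and
$\sigma_\lambda\to\sigma(\cdot,\Y)$ uniformly in time, a.s. By \eqref{eq:uc}
the displayed process converges uniformly to \eqref{eq:freemart}, and (F4)
concludes the proof.
\end{proof}

\begin{Theorem}\label{th:dec}
Let $\X$ solve \eqref{eq:state} for an arbitrary control. Put
$\Z(r):=\partial_xv(r,\X(r))$ and $b(r):=b(r,\X(r),a(r))$. Then, a.s., for all
$t\in[s,T]$,
\begin{equation}\label{eq:dec}
v(t,\X(t))=v(s,x)+\int_s^t\big(h(r,\X(r))+\ip{\Z(r)}{b(r)}\big)\ud r+I(t),
\end{equation}
where $I(t):=\int_s^t\ip{\Z(r)}{\sigma(r,\X(r))\ud\W_Q(r)}$.
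\end{Theorem}

\begin{proof}
Let
\[
L(t):=v(t,\X(t))-v(s,x)-\int_s^t\big(h(r,\X(r))+\ip{\Z(r)}{b(r)}\big)\ud r .
\]
We prove that $L$ is a local martingale, and then that $L=I$.

\emph{Step 1.} Let $\delta:=2^{-n}(T-s)$ and $t_k:=s+k\delta$. On
$[t_k,t_{k+1}]$, let $\Y_k$ solve \eqref{eq:free} with $\Y_k(t_k)=\X(t_k)$.
The difference $\D_k:=\X-\Y_k$ satisfies
\begin{align*}
\D_k(t)&=\int_{t_k}^te^{(t-r)A}b(r)\ud r+\S_k(t),\\
\S_k(t)&:=\int_{t_k}^te^{(t-r)A}
\big(\sigma(r,\X(r))-\sigma(r,\Y_k(r))\big)\ud\W_Q(r).
\end{align*}
By (F1) and (F2), the finite function $u_k(t):=\E\sup_{[t_k,t]}|\D_k|^4$ obeys
$u_k(t)\le C\delta^4+C\int_{t_k}^tu_k\ud r$, with $C$ independent of $k$ and
$n$. Gronwall's lemma gives $u_k\le C\delta^4$, and then (F2) gives
$\E|\S_k(t_{k+1})|^4\le C\delta^5$. Summing over $k$,
\[
\E\max_k\sup_{[t_k,t_{k+1}]}|\D_k|^4\le C\delta^3,\qquad
\E\sum_k|\S_k(t_{k+1})|\le C\delta^{1/4}.
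\]
These bounds are summable in $n$. Moreover
$\int_s^T\sup_{\theta\le\delta}|(e^{\theta A}-\mathrm{Id})b(r)|\ud r\to0$ by
dominated convergence. Hence, a.s., as $n\to\infty$,
\begin{equation}\label{eq:split}
\max_k\sup_{[t_k,t_{k+1}]}|\D_k|\to0,\qquad
\sum_k\Big|\D_k(t_{k+1})-\int_{t_k}^{t_{k+1}}b(r)\ud r\Big|\to0 .
\end{equation}

\emph{Step 2.} Let $\Y^n:=\Y_k$ on $[t_k,t_{k+1})$ and $\Y^n(T):=\X(T)$. At time
$t_{k+1}$ the process $v(\cdot,\Y^n)$ jumps by
\[
\ip{\G_k}{\D_k(t_{k+1})},\qquad
\G_k:=\int_0^1\partial_xv\big(t_{k+1},
\X(t_{k+1})-\theta\D_k(t_{k+1})\big)\ud\theta .
\]
Joining the local martingales of Lemma \ref{lm:free} end to end, we find that
\[
L^n(t):=v(t,\Y^n(t))-v(s,x)-\int_s^th(r,\Y^n(r))\ud r
-\sum_{k:\ t_{k+1}\le t}\ip{\G_k}{\D_k(t_{k+1})}
\]
is a continuous local martingale. By \eqref{eq:uc} and the first limit in
\eqref{eq:split}, we have $\Y^n\to\X$ uniformly and
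$\max_k\sup_{r\in[t_k,t_{k+1}]}|\G_k-\Z(r)|\to0$. By the second limit, the sum
in $L^n$ then converges to $\int_s^t\ip{\Z}b\ud r$, uniformly in $t$. So
$L^n\to L$ uniformly a.s., and $L$ is a local martingale by (F4).

\emph{Step 3.} The local martingale $N:=L-I$ is null at $s$. It differs from
$B:=v(\cdot,\X)-v(s,x)-I$ by a process with Lipschitz paths, whose increments
are negligible by Lemma \ref{lm:neg} (b). By Theorem \ref{th:mild},
$[N]=[N,N]=[B,N]=0$, and therefore $N=0$.
\end{proof}

\subsection{Verification theorem}

\begin{Theorem}\label{th:ver}
Assume Hypothesis \ref{hp:coef}, and let $F$ be finite and continuous. Let $v$
be a strong solution of the HJB equation such that $\partial_xv$ has polynomial
growth in $x$, uniformly in $t$.
\begin{itemize}
\item[(i)] We have $v\le V$ on $[0,T]\times H$.
\item[(ii)] Suppose that $a^*(\cdot)\in\mathcal U_s$ and its trajectory $\X^*$,
started at $(s,x)$, satisfy
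\[
F\big(t,\X^*(t),\partial_xv(t,\X^*(t))\big)
=F_{CV}\big(t,\X^*(t),\partial_xv(t,\X^*(t));a^*(t)\big)
\]
$\mathrm dt\otimes\mathrm d\P$-a.e. Then $a^*(\cdot)$ is optimal at $(s,x)$ and
$v(s,x)=V(s,x)$.
\end{itemize}
\end{Theorem}

\begin{proof}
Fix a control and set
\[
\Theta(r):=F_{CV}(r,\X(r),\Z(r);a(r))-F(r,\X(r),\Z(r))\ge0 .
\]
The process $l(\cdot,\X,a)-\Theta$ has bounded paths, so
$\int_s^Tl(r,\X(r),a(r))\ud r$ is well defined in $(-\infty,+\infty]$. Adding
it to \eqref{eq:dec} at $t=T$ gives
\[
\int_s^Tl(r,\X(r),a(r))\ud r+g(\X(T))=v(s,x)+\int_s^T\Theta(r)\ud r+I(T).
\]
By (F1) and the growth of $\partial_xv$ and $\sigma$, $I$ is a square
integrable martingale. Hence
\[
J(s,x;a(\cdot))=v(s,x)+\E\int_s^T\Theta(r)\ud r .
\]
Since $\Theta\ge0$, this proves (i). In case (ii) we have $\Theta=0$ a.e., so
$J(s,x;a^*(\cdot))=v(s,x)\le V(s,x)$, which proves (ii).
\end{proof}

\begin{Remark}
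Theorems \ref{th:dec} and \ref{th:ver} contain the results of Sections 6.4 and
6.5 of \cite{FR}. Those results also require that $\partial_xv$ take values in
$D(A^*)$ and that $b=b_g+b_i$, where $\sigma^{-1}b_g$ is bounded and
$\int_s^\cdot\ip{\partial_xv_n-\partial_xv}{b_i}\ud r\to0$ ucp along the
trajectory.
\end{Remark}

\end{document}
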